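\documentclass[a4paper,12pt,reqno]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\X}{\mathbf X}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\rr}{\mathsf r}
\newcommand{\ff}{\mathfrak f}
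\newcommand{\ee}{\mathfrak e}
\newcommand{\nn}[1]{\llbracket #1\rrbracket}

\begin{document}
\title{Quasilinear rough evolution equations\\ in the sharp range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the parabolic problem $du=(L_t(u)u+N_t(u))dt+F(u)\cdot d\X$ in a scale of Banach spaces, where $\X$ is a branched rough path with an arbitrary H\"older exponent $\gamma\in(0,1)$. We find a condition on the regularity exponents of the coefficients that is necessary and sufficient for local well-posedness. The initial datum may lie in the largest space of the scale on which both $L$ and $F$ are defined. As an application, we solve the stochastic Landau--Lifshitz--Gilbert equation on the $n$-dimensional torus with data in $H^{s,p}$ for $s>n/p$.
\end{abstract}

{\small\textit{Mathematics Subject Classification ---} 60L50, 60L20, 60H15, 35K59.}

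\tableofcontents

\section{Introduction}
This paper determines the range of parameters in which the Cauchy problem
\begin{equation}\label{problem}
du_t=\big(L_t(u_t)u_t+N_t(u_t)\big)dt+\sum_{i=1}^dF^i(u_t)\,d\X^i_t,\qquad u_0=x\in\cB_\alpha,
\end{equation}
is locally well-posed. Here $(\cB_b)_{b\in[0,1]}$ is a scale of Banach spaces and $\X$ is a $\gamma$-H\"older rough path. The operators $L_t(y)$ generate analytic semigroups on $\cB_0$ with domain $\cB_1$. They are $\varrho$-H\"older in $t$ and Lipschitz in $y\in\cB_\eta$. The drift $N$ takes values in $\cB_0$, and $F$ is smooth from $\cB_b$ to $\cB_{b-\sigma}$ for $b$ in an interval $[\beta_0,\beta_1]$. Put
\[
\beta_*=\min\{1,\ \beta_1-\sigma+\gamma\}.
\]
We prove that, for every $\gamma\in(0,1)$, this class of equations is locally well-posed if and only if
\begin{equation}\label{C}
1-\beta_*<\min\{\gamma-\beta_0,\ \varrho,\ \beta_*-\eta\}.
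\end{equation}
Under \eqref{C}, every $\alpha\in[\max\{\eta,\beta_0\},\beta_*)$ is allowed, provided that $F$ obeys the usual tame estimates when $\alpha<\beta_1$. If \eqref{C} fails, even with equality, there are affine coefficients for which arbitrarily small smooth signals produce arbitrarily large solutions. In the positive result, Lipschitz dependence of $L$ on $y$ is enough when $\beta_1-\sigma+\gamma>1$ and $N$ takes values in some $\cB_\kappa$ with $\kappa>0$. Otherwise we ask for one more derivative.

The closest earlier result is due to Hocquet and Neam\c tu \cite{HN}, who treat \eqref{problem} for $\gamma\in(\frac13,\frac12)$ and $\alpha=\beta_1>1-2\gamma+2\sigma$. We follow their setting, and compare the statements in Remark \ref{rem:HN}. Their work builds on the semilinear theory of \cite{GT,DGT,GH,GHN}. That theory has since been extended to $\gamma>\frac14$ \cite{BG,VF} and to drivers with jumps \cite{BGL}. Irregular initial data and smoothing effects are studied in \cite{ALT1,ALT2}, and linear Young equations with irregular coefficients in \cite{BCLL}. We know of no earlier result on the abstract problem \eqref{problem} for $\gamma\le\frac13$, and of none on the necessity of the conditions on the exponents. Regularity structures and related methods \cite{OW,GeHa} allow noise that is also rough in space, but they concern specific differential operators.

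Our method does not use evolution families. With $U_t=\int_0^tu_rdr$, we write the quasilinear term as the Young integral $\int L_r(u_r)\,dU_r$. Although $u$ need not take values in $\cB_1$, its primitive does, and it is H\"older continuous there with any exponent below $\beta_*$. The three inequalities in \eqref{C} then become Young-type conditions. They govern the interaction of the drift with the noise, with the time dependence of $L$, and with $u$ itself. The rough integral is constructed in the single space $\cB_{\beta_0-\sigma}$, without a semigroup, which is what makes expansions of arbitrary order manageable.

Several ingredients are borrowed. The linear estimates are a version of maximal H\"older regularity \cite{Si,Lu}, and rest on the integration by parts formula used for stochastic convolutions in \cite{PV}. Branched rough paths are due to Gubinelli \cite{Gu}, and our composition lemma follows Hairer's \cite[Thm.~4.16]{Ha}. Expanding at the right endpoint of an interval, in order to absorb a weight at the origin, is an idea of \cite{HN}. The counterexamples use multipliers on a conditional basis, as in \cite{BC,CDMY}.

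All results are local in time. We do not claim that the growth condition on $N$ or the number of derivatives of $F$ is optimal. We also leave open whether a merely Lipschitz $L$ suffices when $\beta_1-\sigma+\gamma=1$.

\paragraph{Structure of the paper.}
Section \ref{s:prelim} contains the assumptions and the main results, Theorems \ref{thm:main} and \ref{thm:sharp}. Section \ref{s:operations} treats the linear problem and the operations on controlled paths. The fixed point argument is in Section \ref{s:solution}, the counterexamples are in Section \ref{s:sharp}, and Section \ref{s:examples} gives applications.

\section{Preliminaries}\label{s:prelim}
\subsection{Notation and weights at the origin}
We write $\delta u_{s,t}=u_t-u_s$, $\delta\Xi_{s,r,t}=\Xi_{s,t}-\Xi_{s,r}-\Xi_{r,t}$ and $a_+=\max\{a,0\}$. Whenever two times $s<t$ are present, $h=t-s$. The primitives of paths $u,w$ are denoted by $U,W$. For $0\le s<t\le T\le1$ we set
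\[
\omega^{p,a}=\omega^{p,a}_{s,t}=(h/t)^pt^a,\qquad
\langle Q\rangle_{b;p,a}=\sup_{0\le s<t\le T}\frac{|Q_{s,t}|_b}{\omega^{p,a}_{s,t}},
\]
where $|\cdot|_b$ is the norm of $\cB_b$. We use constantly that
\begin{equation}\label{weights}
h^e\omega^{p,a}=\omega^{p+e,a+e},\qquad\omega^{p,a}\le T^{a-a'}\omega^{p',a'}\quad\text{if }p\ge p',\ a\ge a'.
\end{equation}

\subsection{Scales of Banach spaces and rough paths}
\begin{assumption}\label{ass:scale}
The real Banach spaces $\cB_b$, $b\in[0,1]$, satisfy $\cB_c\hookrightarrow\cB_b$ densely for $b\le c$. For $0<b<1$, $\cB_b$ is an interpolation space for $(\cB_0,\cB_1)$, and
$(\cB_0,\cB_1)_{b,1}\hookrightarrow\cB_b\hookrightarrow(\cB_0,\cB_1)_{b,\infty}$.
\end{assumption}
By reiteration, $|y|_b^{c-a}\lesssim|y|_a^{c-b}|y|_c^{b-a}$ for $a\le b\le c$.

Let $m=\lfloor1/\gamma\rfloor$. Let $\cH$ be the polynomial algebra generated by the rooted trees with at most $m$ vertices, labelled by $\{1,\dots,d\}$. Its monomials are the forests $\ff$, graded by the number $|\ff|$ of vertices, and $\one$ is the empty forest. We denote by $Y^{(k)}$ the component of degree $k$ of $Y$, and by $\pi$ the projection onto the space $\cH_{<m}$ of degrees $<m$. For $|\ff|<m$, the tree $[\ff]_i$ is obtained by attaching $\ff$ to a new root labelled $i$. The coproduct $\Delta$ is multiplicative, with $\Delta[\ff]_i=[\ff]_i\otimes\one+(\id\otimes[\cdot]_i)\Delta\ff$.

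\begin{definition}[\cite{Gu,HK}]
A \emph{$\gamma$-H\"older branched rough path} is a family of algebra morphisms $\X_{s,t}\colon\cH\to\R$, $s,t\ge0$, such that $\X_{s,t}=(\X_{s,r}\otimes\X_{r,t})\Delta$ for all $s,r,t$, and $|\X_{s,t}(\ff)|\le C|t-s|^{\gamma|\ff|}$ on bounded intervals for all trees $\ff$. On a given interval, $\|\X\|$ is the best such $C$, and $\rho(\X,\bar\X)$ is the best constant for $\X-\bar\X$.
\end{definition}
This includes all geometric rough paths \cite{HK}. For $m=2$ it is the usual pair $(X,\mathbb X)$, geometric or not. The maps $\Gamma_{s,t}=(\X_{t,s}\otimes\id)\Delta$ are algebra morphisms of $\cH$ that do not raise the degree, and
\begin{equation}\label{Gamma}
\begin{gathered}
\Gamma_{s,t}[\ff]_i=[\Gamma_{s,t}\ff]_i+\X_{t,s}([\ff]_i)\one,\qquad\X_{t,s}=\X_{r,s}\circ\Gamma_{r,t},\\
(\Gamma_{s,t}\ff)^{(0)}=\X_{t,s}(\ff),\qquad|(\Gamma_{s,t}\ff)^{(k)}|\lesssim|t-s|^{(|\ff|-k)\gamma}.
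\end{gathered}
\end{equation}

\subsection{Notion of solution and main results}
Throughout, $\gamma,\varrho,\eta\in(0,1)$ and $0\le\sigma\le\beta_0\le\beta_1\le1$.

\begin{assumption}\label{ass:coef}
Let $V\subset\cB_\eta$ be open, and let $\alpha\in[\max\{\eta,\beta_0\},\beta_*)$.
\begin{itemize}[leftmargin=3em]
\item[(L)] For $(t,y)\in\R_+\times V$, the operator $L_t(y)$ generates an analytic semigroup on $\cB_0$ with domain $\cB_1$. Locally in $\R_+\times V$,
\[
|L_t(y)-L_s(z)|_{\cL(\cB_1,\cB_0)}\lesssim|t-s|^\varrho+|y-z|_\eta.
\]
\item[(F1)] For $b\in[\beta_0,\beta_1]$, each $F^i\colon\cB_b\to\cB_{b-\sigma}$ is $C^{m+1}$. It is bounded on bounded sets, together with its derivatives.
\item[(F2)] For $\alpha<b\le\beta_1$, $0\le l\le m$ and $|y|_\alpha\le M$,
\[
|D^lF^i(y)(y_1,\dots,y_l)|_{b-\sigma}\lesssim_M(1+|y|_b)\prod_j|y_j|_\alpha+\sum_k|y_k|_b\prod_{j\ne k}|y_j|_\alpha.
\]
\item[(N)] There are $\xi\in[\alpha,\beta_*)$ and $q\ge1$ with $q(\xi-\alpha)<1-\alpha$ such that $N\colon\R_+\times\cB_\xi\to\cB_0$ is strongly measurable in $t$ and, for $t,|y|_\alpha,|z|_\alpha\le M$ and $\mu=1+|y|_\xi+|z|_\xi$,
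\[
|N_t(y)|_0\lesssim_M\mu^q,\qquad|N_t(y)-N_t(z)|_0\lesssim_M\mu^{q-1}|y-z|_\xi+\mu^q|y-z|_\alpha.
\]
\end{itemize}
Moreover, at least one of the following holds.
\begin{itemize}[leftmargin=3em]
\item[(D)] $L_t(\cdot)$ is differentiable on $V$, and its derivative satisfies the same local H\"older--Lipschitz bound as in (L).
\item[(S)] $\beta_1-\sigma+\gamma>1$, and the first bound in (N) holds in $\cB_\kappa$ for some $\kappa>0$.
\end{itemize}
\end{assumption}
Condition (F2) is void if $\alpha\ge\beta_1$. For $\xi=\alpha$, condition (N) says that $N$ is bounded and Lipschitz on bounded subsets of $\cB_\alpha$.

Assume \eqref{C}. Then $\sigma\le\beta_0<\gamma$. If $\beta_1=1$, we replace it by a slightly smaller number, which affects neither $\beta_*$ nor the assumptions. Thus $\beta_1<\beta_*$. Call $\beta\in(\max\{\xi,\beta_1\},\beta_*)$ \emph{admissible} if \eqref{C} holds with $\beta$ in place of $\beta_*$. All $\beta$ close enough to $\beta_*$ are admissible. For such $\beta$, put $\theta=\min\{m\gamma,\beta-\beta_0\}$. Then
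\begin{equation}\label{theta}
(m-1)\gamma\le1-\gamma<\theta\le m\gamma,\qquad\beta_0+\theta-j\gamma\le\beta_1-j\sigma\quad(j\ge1).
\end{equation}
In particular $\beta_0\le\beta_1-(m-1)\sigma$.

For $Y\in\cB_{\beta_0}\otimes\cH_{<m}$ with $Y^{(0)}=u$, define
\[
\hat F^i(Y)=\pi\sum_{l<m}\frac1{l!}D^lF^i(u)(Y-u\one)^l,\qquad Z(Y)=\sum_i[\hat F^i(Y)]_i.
\]
For $u\in\cB_{\beta_1}$, the relation $Y=u\one+\pi Z(Y)$ determines, degree by degree, an element $Y^u$ whose $j$-th component has coefficients in $\cB_{\beta_1-j\sigma}$. For a path $Y$ we put $R^Y_{s,t}=Y_s-\Gamma_{s,t}Y_t$.

\begin{definition}\label{def:sol}
A path $u\in C([0,T];\cB_\alpha)$ with values in $V$ and $u_0=x$ is a \emph{solution} of \eqref{problem} if, for some admissible $\beta$, the following holds on every compact subinterval of $(0,T]$.
\begin{enumerate}[label=(\roman*)]
\item $u$ is bounded in $\cB_b$ for every $b<\beta$, and $\min\{\gamma,\beta-c\}$-H\"older in $\cB_c$ for $c\in\{0,\eta,\alpha\}$. Moreover $|\delta U_{s,t}|_1\lesssim h^\beta$.
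\item $Y=Y^u$ is a controlled path, that is, $|(R^Y_{s,t})^{(k)}|_{\beta_0}\lesssim h^{\theta-k\gamma}$ for $0\le k<m$.
\item In $\cB_0$,
\[
\delta u_{s,t}=\int_s^tL_r(u_r)\,dU_r+\int_s^tN_r(u_r)\,dr+\int_s^tF(Y_r)\cdot d\X_r.
\]
\end{enumerate}
The first integral is a Young integral. The last one is the limit of the Riemann sums of $\Xi_{s,t}=-\X_{t,s}(Z(Y_t))$.
\end{definition}
No rate of blow-up at $t=0$ is prescribed. If $u$ is continuous in $\cB_1$, the first integral equals $\int L_r(u_r)u_rdr$. If $\X$ is the canonical lift of a smooth path, the last one equals $\int F(u_r)\cdot\dot X_rdr$.

\begin{theorem}\label{thm:main}
Let \eqref{C} and Assumptions \ref{ass:scale} and \ref{ass:coef} hold. For every $x\in V\cap\cB_\alpha$ and every $\gamma$-H\"older branched rough path $\X$, problem \eqref{problem} has a unique maximal solution $u\in C([0,\tau);\cB_\alpha)$.
\begin{enumerate}[label=(\roman*)]
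\item On $(0,\tau)$, $u$ is continuous in $\cB_b$ for every $b<\beta_*$. Under (S) it is continuous in $\cB_1$.
\item If $T<\tau$, the solution exists on $[0,T]$ for all data near $(x,\X)$, and the solution map into $C([0,T];\cB_\alpha)$ is Lipschitz there with respect to $|\cdot|_\alpha$ and $\rho$.
\item If $\tau<\infty$, there is no sequence $t_n\uparrow\tau$ such that $u_{t_n}$ is bounded in $\cB_\alpha$ and converges in $\cB_\eta$ to a point of $V$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:one}
Suppose that (S) holds, and let $x\in V\cap\cB_1$. The assumptions then hold for all $\alpha$ close to $1$. The corresponding solution belongs to $C([0,\tau);\cB_1)$, and it depends continuously on $(x,\X)$ in the topology of $\cB_1$, locally uniformly in time.
\end{corollary}

Below, a classical solution is one in $C^1(\R_+;\cB_0)\cap C(\R_+;\cB_1)$. For $d=1$ the canonical lift of $X$ is small as soon as the H\"older seminorm $[X]_\gamma$ is.

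\begin{theorem}\label{thm:sharp}
Let $d=1$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that \eqref{C} fails. There are a scale as in Assumption \ref{ass:scale}, affine maps $L_t$ and $F$ satisfying (L), (D) and (F1) with $V=\cB_\eta$, and a drift $N\in C(\R_+;\cB_0)$ independent of $u$, with the following property. For every smooth $X$ there is a unique classical solution $u^X$ starting from $0$, and for all $T,\eps>0$,
\[
\sup\big\{|u^X_t|_0:\ t\le T,\ X\text{ smooth},\ [X]_\gamma\le\eps\big\}=\infty.
\]
\item Suppose that $\beta_1-\sigma+\gamma<1$. There is an equation satisfying (L), with $N=0$ and $F$ constant in $\cB_{\beta_1-\sigma}$, such that for all $T,\eps>0$ the ratio $\sup_{t\le T}|u_t-\bar u_t|_0/|u_0-\bar u_0|_1$ is unbounded. Here $u,\bar u$ range over classical solutions with $|u_0|_1,|\bar u_0|_1\le\eps$, driven by a common smooth $X$ with $[X]_\gamma\le\eps$. Hence (D) cannot be dropped in this regime.
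\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:HN}
We compare with \cite[Thm.~2.12]{HN}, using the arXiv version, in which our $\gamma$ is called $\gamma_0$. There $\beta_1=\alpha$, and for $\eta<1$ the hypotheses imply the first and third inequalities in \eqref{C}.

If $\alpha-\sigma+\gamma>1$, they also imply (S), and Theorem \ref{thm:main} applies. For $\alpha=1$, Corollary \ref{cor:one} dispenses with the differentiability of $L$ assumed there, but it needs $N$ to be defined on some $\cB_\xi$ with $\xi<1$.

If $\alpha-\sigma+\gamma<1$, the statement in \cite{HN} needs a correction, because it allows every $\varrho>0$. For example, Theorem \ref{thm:sharp}(i) rules out continuity of the solution map for $\gamma=0.45$, $\sigma=0$, $\alpha=0.3$ and $\varrho=0.2$. The estimate of the term III in the proof of \cite[Thm.~3.7]{HN} does use $\alpha-\sigma>1-\gamma$. Theorem \ref{thm:main} recovers this part of the range under (D) and the necessary condition $\varrho>1-\beta_*$.
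\end{remark}

\subsection{A weighted sewing lemma}
\begin{lemma}\label{lem:sewing}
Let $\mu>1$ and $a>0$. Let $\Xi$ take values in a Banach space and vanish on the diagonal. Suppose that $|\delta\Xi_{s,r,t}|\le\omega^{\mu,a}_{s,t}$ whenever $0\le s\le r\le t\le T$ and $r\ge t/2$. There is a path $I$, linear in $\Xi$, with $I_0=0$ and
\[
|\delta I_{s,t}-\Xi_{s,t}|\lesssim\omega^{\mu,a}_{s,t}\qquad(0\le s<t\le T).
\]
For $s>0$, $\delta I_{s,t}$ is the limit of the Riemann sums of $\Xi$.
\end{lemma}
\begin{proof}
The usual sewing lemma \cite[Lemma 4.2]{FH}, applied on the intervals $[t/2,t]$, gives additive increments $I_{s,t}$ for $s>0$, and the estimate for $s\ge t/2$. Let $s<t/2$ and put $\phi(r)=I_{r,t}+\Xi_{s,r}$ for $r\in[s,t]$, $r>0$. If $r/2\le r'\le r$, then
\[
\phi(r')-\phi(r)=I_{r',r}-\Xi_{r',r}-\delta\Xi_{s,r',r}=O(r^a).
\]
Summing over dyadic scales gives $|\phi(s)-\phi(t)|\lesssim t^a$, which is the estimate. For $s=0$, the same bound shows that $\phi(0+)$ exists, and we set $I_t=\phi(0+)$.
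\end{proof}

\section{Operations on controlled paths}\label{s:operations}
\subsection{Functional analytic framework}
Fix an admissible $\beta$, a number $\beta'\in(\max\{\xi,\beta_1\},\beta)$ and $T\le1$. Put $\vartheta=\min\{\varrho,\gamma,\beta-\eta\}$, so that $\beta+\vartheta>1$. Choose $\eps>0$ with
\begin{equation}\label{eps}
(m+2)\eps<\min\{\alpha,\ \gamma-\sigma,\ \beta-\alpha,\ \theta,\ \theta+\gamma-1,\ \beta+\vartheta-1,\ 1-\alpha-q(\xi-\alpha)\}.
\end{equation}
Under (S) we also require $\eps\le\min\{\kappa,\beta_1-\sigma+\gamma-1\}$. Set
\[
p_c=\min\{\gamma,\beta-c\},\qquad a_c=\min\{\eps,\alpha-c\},\qquad\nu=\max\{\beta_0+\theta-\alpha,\ m\eps\}\le\theta.
\]
Implicit constants never depend on $T$.

Let $A$ generate an analytic semigroup $S_h$ on $\cB_0$ with domain $\cB_1$. Such generators form an open subset of $\cL(\cB_1,\cB_0)$, on which the standard semigroup bounds are locally uniform \cite[Thm.~I.1.3.1]{Am}. For $h\le1$ define
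\[
|y|_{c,h}=\inf\{h^{-c}|y_0|_0+|y_1|_c:\ y=y_0+y_1\}.
\]
For $b,c\in[0,1]$ we have
\begin{gather}
|AS_hy|_c\lesssim h^{-c}|y|_{1,h},\qquad|(S_h-\id)y|_0\lesssim h|y|_{1,h},\label{S1}\\
|S_hy|_c\lesssim|y|_{c,h}\lesssim h^{-(c-b)_+}|y|_b,\qquad|(S_h-\id)y|_c\lesssim h^{b-c}|y|_b\quad\text{if }c\le b.\label{S2}
\end{gather}
Indeed, \eqref{S1} is immediate for $c=0,1$ and follows in general by interpolation. Assumption \ref{ass:scale} gives $|y|_{1,h}\lesssim h^{b-1}|y|_b$, hence $|AS_hy|_c\lesssim h^{b-c-1}|y|_b$. Integrating this in $h$, and using that $S_h$ is bounded on $\cB_c$, gives the bounds on $S_h$ and $S_h-\id$. The bound on $|y|_{c,h}$ then follows from $y=(\id-S_h)y+S_hy$.

We measure solutions $u$, and forcing terms $G$ with $G_0=0$, by
\begin{align*}
[u]&=\max_{c\in\{0,\eta,\alpha\}}\langle\delta u\rangle_{c;p_c,a_c}+\langle\delta U\rangle_{1;\beta,\alpha}+\sup_{0<t\le T}t^{\beta'-\alpha}|u_t|_{\beta'},\\
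\|G\|&=\max_{c\in\{0,\eta,\alpha,1\}}\ \sup_{s<t}\frac{|\delta G_{s,t}|_{c,h}}{\omega^{p_c,a_c}},\qquad
\|G\|_+=\sup_{s<t}\frac{|\delta G_{s,t}|_{1,h}}{\omega^{\eps,\alpha-1}},\\
\{u;G\}&=\max_{c\in\{0,\eta,\beta_0,\alpha\}}\langle\delta u-S_h\delta G\rangle_{c;\beta-c,\alpha-c},\qquad
\|G\|_\circ=\langle\delta G\rangle_{0;\beta,\alpha}.
\end{align*}
By \eqref{weights} and \eqref{S2},
\begin{equation}\label{circ}
\|G\|+\{0;G\}\lesssim\|G\|_\circ.
\end{equation}
Finally, let $\ee_T(x)=[S_\cdot x]+\{S_\cdot x;0\}$.

\subsection{The linear problem}
\begin{lemma}\label{lem:auto}
Let $x\in\cB_\alpha$ and $\|G\|<\infty$. There is a unique $u\in C([0,T];\cB_0)$ such that $U\in C([0,T];\cB_1)$ and $u=x+AU+G$. It satisfies
\[
[u]+\{u;G\}\lesssim\ee_T(x)+\|G\|,\qquad|u_t|_b\lesssim t^{\alpha-b}(|x|_\alpha+\|G\|)\quad(\alpha\le b<\beta).
\]
Moreover $\ee_T(x)\lesssim|x|_\alpha$, and $\ee_T(x)\to0$ as $T\to0$.
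\end{lemma}
\begin{proof}
The path $G$ is $\eps$-H\"older in $\cB_0$. For H\"older forcing and dense domain, the problem $U'=AU+x+G$, $U_0=0$, has a unique solution in $C^1(\cB_0)\cap C(\cB_1)$, namely $U_t=\int_0^tS_{t-r}(x+G_r)dr$; see \cite[Thm.~4.3.1]{Lu}. Hence
\begin{equation}\label{formula}
u_t=S_t(x+G_t)-E_{0,t},\qquad E_{s,t}=\int_s^tAS_{t-r}\,\delta G_{r,t}\,dr.
\end{equation}
Since $\int_0^sAS_{t-r}dr=S_t-S_h$, this yields
\begin{equation}\label{increment}
\delta u_{s,t}-S_h\delta G_{s,t}=(S_h-\id)u_s-E_{s,t}.
\end{equation}
Suppose that $|x|_\alpha+\|G\|\le1$. Then $|\delta G_{r,t}|_{1,t-r}\le(t-r)^{\beta-1}t^{\alpha-\beta}$, so \eqref{S1} gives
\[
|E_{s,t}|_b\lesssim\omega^{\beta-b,\alpha-b}\qquad(0\le b<\beta).
\]
The term $S_t(x+G_t)$ is $O(1)$ in $\cB_\alpha$ and $O(t^{\alpha-1})$ in $\cB_1$. The bound on $|u_t|_b$ follows.

Let $0<\lambda\le s$ and split $E_{0,s}$ at $r=s-\lambda$. Estimating the first part in $\cB_1$, which uses $\beta<1$, and the second in $\cB_0$, we get $|u_s|_{1,\lambda}\lesssim\lambda^{\beta-1}s^{\alpha-\beta}$. For $c\le\alpha$ and $s\ge t/2$, it follows that
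\[
|(S_h-\id)u_s|_c\le\int_0^h|AS_\lambda u_s|_c\,d\lambda\lesssim\omega^{\beta-c,\alpha-c}.
\]
For $s<t/2$ the same bound follows from \eqref{S2} and $|u_s|_\alpha\lesssim1$. Thus $\{u;G\}\lesssim1$ by \eqref{increment}. Together with $|S_h\delta G|_c\lesssim|\delta G|_{c,h}$, this bounds the first term of $[u]$. Next,
\[
A\,\delta U=(\delta u-S_h\delta G)+(S_h-\id)\delta G
\]
is $O(\omega^{\beta,\alpha})$ in $\cB_0$, and $|\delta U|_0\lesssim h\le\omega^{\beta,\alpha}$. Hence $[u]\lesssim1$.

Taking $G=0$ gives $\ee_T(x)\lesssim|x|_\alpha$, and the first estimate follows by linearity. If $x\in\cB_1$, then $|S_tx-S_sx|_c\lesssim h^{1-c}|x|_1$, so $\ee_T(x)\lesssim T^{\beta'-\alpha}|x|_1$. Density gives the last claim.
\end{proof}

For a path $\sM$ in $\cL(\cB_1,\cB_0)$, put $\|\sM\|_\vartheta=\sup_t|\sM_t|+\sup_{s<t}|\delta\sM_{s,t}|/\omega^{\vartheta,0}$. The germ $\Xi_{s,t}=\sM_t\delta U_{s,t}$ satisfies $\delta\Xi_{s,r,t}=\delta\sM_{r,t}\,\delta U_{s,r}$. Lemma \ref{lem:sewing} therefore defines $\int_0^\cdot\sM\,dU$, and
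\begin{equation}\label{young}
\Big|\int_s^t\sM\,dU-\sM_t\delta U_{s,t}\Big|_0\lesssim\|\sM\|_\vartheta[u]\,\omega^{\beta+\vartheta,\alpha},\qquad
\Big\|\int_0^\cdot\sM\,dU\Big\|_\circ\lesssim\|\sM\|_\vartheta[u].
\end{equation}

\begin{proposition}\label{prop:linear}
There is $\rr_0>0$, independent of $T$, with the following property. If $\|\sL-A\|_\vartheta\le\rr_0$, $x\in\cB_\alpha$ and $\|G\|+\|D\|_\circ<\infty$, then
\[
u=x+\int_0^\cdot\sL\,dU+G+D
\]
has a unique solution with $[u]<\infty$, and
\[
[u]+\{u;G\}\lesssim\ee_T(x)+\|G\|+\|D\|_\circ.
\]
If also $\|G+D\|_+<\infty$, then $u\in C((0,T];\cB_1)$ and $t^{1-\alpha}|u_t|_1\lesssim[u]+\|G+D\|_+$.
\end{proposition}
\begin{proof}
Write $\int\sL\,dU=AU+\int(\sL-A)\,dU$. By Lemma \ref{lem:auto}, \eqref{circ} and \eqref{young}, the second term is a perturbation of norm $O(\rr_0)$. A Neumann series gives the first assertion.

For the second, fix $t$ and let $B=\sL_t$, which is a generator with uniform bounds if $\rr_0$ is small. The path $G^t=u-x-BU$ is H\"older in $\cB_0$, so \eqref{formula} with $B$ in place of $A$ gives
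\begin{equation}\label{frozen}
u_t=e^{tB}(x+G^t_t)-\int_0^tBe^{\lambda B}\,\delta G^t_{t-\lambda,t}\,d\lambda.
\end{equation}
The increment $\delta G^t_{s,t}$ is the sum of $\delta(G+D)_{s,t}$ and of the remainder in \eqref{young} for $\sM=\sL-A$. Since $\beta+\vartheta\ge1+\eps$,
\[
|\delta G^t_{s,t}|_{1,h}\lesssim([u]+\|G+D\|_+)\,\omega^{\eps,\alpha-1}.
\]
By \eqref{S1}, the integral in \eqref{frozen} converges in $\cB_1$ and has the required size, as does $e^{tB}G^t_t$. Next, $|U_t/t|_1\le t^{\alpha-1}[u]$ and $|x-U_t/t|_\alpha\le[u]$, so $|e^{tB}x|_1\lesssim|x|_{1,t}\lesssim t^{\alpha-1}[u]$. Continuity follows from \eqref{frozen} by dominated convergence.
\end{proof}

\subsection{Composition of a controlled path with $F$}
We consider paths $Y=u\one+\sum_{j=1}^{m-1}Y^{(j)}$, where the higher components are defined for $t\in(0,T]$. Set
\[
\nn Y=[u]+\sum_{j=1}^{m-1}\max_b\sup_t\,t^{j\eps+(b+j\sigma-\alpha)_+}|Y^{(j)}_t|_b+\sum_{k=0}^{m-1}\ \sup_{t/2\le s<t}\frac{|(R^Y_{s,t})^{(k)}|_{\beta_0}}{h^{\theta-k\gamma}t^{-\nu}}.
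\]
The maximum runs over the endpoints of $[\beta_0,\beta_1-j\sigma]$, and over $\alpha-j\sigma$ if it lies in this interval. By interpolation,
\begin{equation}\label{jets}
|Y_t^{(j)}|_b\lesssim(|u_0|_\alpha+\nn Y)\,t^{-j\eps-(b+j\sigma-\alpha)_+}\qquad(0\le j<m,\ \ \beta_0\le b\le\beta_1-j\sigma).
\end{equation}
If $\bar Y$ is a second path, associated with $\bar\X$, let $\nn{Y;\bar Y}$ be the same expression evaluated on $u-\bar u$, $Y^{(j)}-\bar Y^{(j)}$ and $R^Y-R^{\bar Y}$. For fixed $\X$ and $u_0$ this is a complete metric. In the rest of this section we assume that $|u_0|_\alpha+\nn Y+\|\X\|\le M$, and likewise for $\bar Y$. We write
\[
\mathsf d=|u_0-\bar u_0|_\alpha+\nn{Y;\bar Y}+\rho(\X,\bar\X).
\]

\begin{lemma}\label{lem:comp}
Let $Z_t=Z(Y_t)$. Then
\begin{equation}\label{Zj}
|Z^{(j)}_t|_b\lesssim_Mt^{-(j-1)\eps-(b+j\sigma-\alpha)_+}\qquad(1\le j\le m,\ \ \beta_0-\sigma\le b\le\beta_1-j\sigma),
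\end{equation}
and, for $0\le k<m$ and $t/2\le s<t$,
\begin{equation}\label{FR}
\big|\big(\hat F^i(Y_s)-\Gamma_{s,t}\hat F^i(Y_t)\big)^{(k)}\big|_{\beta_0-\sigma}\lesssim_Mh^{\theta-k\gamma}t^{-\nu}.
\end{equation}
The differences of these quantities for $Y$ and $\bar Y$ satisfy the same bounds, multiplied by $\mathsf d$.
\end{lemma}
\begin{proof}
We drop the index $i$. The coefficients of $Z^{(j)}$ are linear combinations of terms $D^lF(u)(y_1,\dots,y_l)$, where $y_k$ is a coefficient of $Y^{(j_k)}$, $j_k\ge1$ and $\sum j_k=j-1$. Let $b'=b+\sigma$. If $b'\le\alpha$, we use (F1), \eqref{jets} and the inequality $\sum_k(j_k\sigma-e)_+\le((j-1)\sigma-e)_+$ with $e=\alpha-b'\ge0$. If $b'>\alpha$, we use (F2). Then $y_k$ contributes $t^{-j_k(\eps+\sigma)}$, and the single factor measured in $\cB_{b'}$ costs an additional $t^{\alpha-b'}$. This proves \eqref{Zj}. For differences, write $D^lF(u)-D^lF(\bar u)$ as an integral of $D^{l+1}F$, and treat $u-\bar u$ as one more factor, of degree $0$.

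To prove \eqref{FR} we rescale. Let $\Pi_\lambda$ multiply degree $k$ by $\lambda^{k\gamma}$. It commutes with $\hat F$. Put $\ell=t^{\nu/\theta}\ge t$, $\lambda=h/\ell\le1$, and
\[
P=\Pi_\ell Y_t,\qquad E=\lambda^{-\theta}\Pi_hR^Y_{s,t},\qquad\Gamma=\Pi_h\Gamma_{s,t}\Pi_h^{-1}.
\]
Then $E$ is bounded in $\cB_{\beta_0}$, and the entries of $\Gamma$ are bounded by \eqref{Gamma}. By \eqref{jets}, $P$ is bounded as well, because
\[
j\eps+(\beta_0+j\sigma-\alpha)_+\le j\gamma\nu/\theta\qquad(j<m).
\]
If the positive part vanishes, this inequality follows from $\nu\ge m\eps$ and $\theta\le m\gamma$. Otherwise it follows from $\nu\ge\theta-(\alpha-\beta_0)$, $j\gamma\le\theta$ and $\sigma+\eps\le\gamma$. The differences of $P,E,\Gamma$ for $Y$ and $\bar Y$ are $O(\mathsf d)$.

Let $Q=\Pi_\lambda P$. Applying $\Pi_h$ to the expression in \eqref{FR} gives $\hat F(\Gamma Q+\lambda^\theta E)-\Gamma\hat F(Q)$. It suffices to show that this is $\lambda^\theta$ times a function of $(P,E,\Gamma)$ that is bounded and Lipschitz on bounded sets, uniformly in $\lambda$. Let $f$ be the Taylor polynomial of $F$ at $u_t$ of degree $m-1$. We split the expression into
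\[
\big(\hat F(\Gamma Q+\lambda^\theta E)-\hat F(\Gamma Q)\big)+\widehat{(F-f)}(\Gamma Q)+\big(\hat f(\Gamma Q)-\Gamma\hat F(Q)\big).
\]
The first term is $\lambda^\theta\int_0^1D\hat F(\Gamma Q+\zeta\lambda^\theta E)E\,d\zeta$.

For the second, $\Gamma Q=(u_t+\lambda^\gamma e)\one+\lambda^\gamma\tilde e$, where $\tilde e$ has no component of degree $0$ and $e,\tilde e$ are polynomials in $P,\Gamma,\lambda^\gamma$. By Taylor's formula with integral remainder, $D^l(F-f)(u_t+\lambda^\gamma e)$ carries a factor $\lambda^{(m-l)\gamma}$. It is applied to $(\lambda^\gamma\tilde e)^l$, so the second term carries a factor $\lambda^{m\gamma}$.

For the third, evaluate the polynomial $f$ in the algebra $\cH$. We have $\hat F(Q)=\pi f(Q)$ and $\hat f(\Gamma Q)=\pi f(\Gamma Q)=\pi\Gamma f(Q)$. So the third term equals $\pi\Gamma(\id-\pi)\Pi_\lambda f(P)$, which also carries a factor $\lambda^{m\gamma}$.

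In all three terms, the remaining factors are built from polynomials and from derivatives of $F$ of order at most $m$. These are Lipschitz on bounded sets by (F1). Since $\theta\le m\gamma$, the claim follows.
\end{proof}

\subsection{Rough integration}
\begin{proposition}\label{prop:rough}
The integral $I=\int_0^\cdot F(Y)\cdot d\X$ is well defined, and $\|I\|\lesssim_MT^\eps$. Under (S), also $\|I\|_+\lesssim_MT^\eps$. For $0\le k<m$ and $t/2\le s<t$,
\begin{equation}\label{newR}
\big|\big(Z_s-\Gamma_{s,t}\pi Z_t-S_h\delta I_{s,t}\one\big)^{(k)}\big|_{\beta_0}\lesssim_MT^\eps h^{\theta-k\gamma}t^{-\nu}.
\end{equation}
The differences for $Y$ and $\bar Y$ satisfy the same bounds, multiplied by $\mathsf d$.
\end{proposition}
\begin{proof}
\emph{Step 1: sewing.} For $\Xi_{s,t}=-\X_{t,s}(Z_t)$, the identities \eqref{Gamma} give
\[
\delta\Xi_{s,r,t}=\X_{r,s}\Big(\sum_i\big[\hat F^i(Y_r)-\Gamma_{r,t}\hat F^i(Y_t)\big]_i\Big).
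\]
By \eqref{FR}, this is $O(h^{\theta+\gamma}t^{-\nu})$ in $\cB_{\beta_0-\sigma}$ when $r\ge t/2$. Lemma \ref{lem:sewing} applies, since $\theta+\gamma>1$ and $\nu\le\theta$. Put $\hat R_{s,t}=Z_s-\Gamma_{s,t}Z_t-\delta I_{s,t}\one$, so that $\hat R^{(0)}=\Xi-\delta I$. Then
\begin{equation}\label{hatR}
|\hat R_{s,t}^{(k)}|_{\beta_0-\sigma}\lesssim_Mh^{\theta+\gamma-k\gamma}t^{-\nu}.
\end{equation}
For $k=0$ this holds for all $0\le s<t$. For $k\ge1$ and $s\ge t/2$ it follows from \eqref{Gamma} and \eqref{FR}.

\emph{Step 2: the norms of $I$.} We have $\delta I=-\sum_{j=1}^m\X_{t,s}(Z^{(j)}_t)-\hat R^{(0)}$. Fix $c\in[0,1]$. We claim that the norm $|\cdot|_{c,h}$ of each term is $O(h^pt^{-w})$, where
\begin{equation}\label{claim}
p\ge p_c,\qquad p-w\ge2\eps-(c-\alpha)_+.
\end{equation}
As $2\eps-(c-\alpha)_+\ge a_c+\eps$, this gives $\|I\|\lesssim_MT^\eps$. We use \eqref{S2} and \eqref{eps} in each of three cases.
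\begin{itemize}
\item If $c\le\beta_1-j\sigma$, use \eqref{Zj} with $b=\max\{c,\beta_0-\sigma\}$. Then $p=j\gamma$ and $w\le(j-1)\eps+j\sigma+(c-\alpha)_+$. So $p-w\ge\gamma-\sigma-(c-\alpha)_+$.
\item If $c>\beta_1-j\sigma$, use $b=\beta_1-j\sigma$. Then $p=\beta_1+j(\gamma-\sigma)-c\ge\beta-c$ and $w=(j-1)\eps+(\beta_1-\alpha)_+$. So $p-w\ge\min\{\gamma-\sigma,\beta-\alpha\}+\alpha-c$.
\item For $\hat R^{(0)}$ we have $p=\theta+\gamma-(c-\beta_0+\sigma)_+\ge\theta+\gamma-c$ and $w=\nu$. Since $(c-\beta_0+\sigma)_+\le(c-\alpha)_++\alpha-\beta_0+\sigma$, we get $p-w\ge\min\{\gamma-\sigma,1-\alpha-m\eps\}-(c-\alpha)_+$.
\end{itemize}
This proves \eqref{claim}. For $c=1$ only the last two cases occur, and under (S) both give $p\ge\eps$. This bounds $\|I\|_+$.

\emph{Step 3: the remainder.} The expression in \eqref{newR} is the component of degree $k$ of
\[
S_h\hat R_{s,t}+S_h\Gamma_{s,t}Z^{(m)}_t+(\id-S_h)(Z_s-\Gamma_{s,t}\pi Z_t).
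\]
By \eqref{S2} and \eqref{hatR}, the first term is $O(h^{\gamma-\sigma}h^{\theta-k\gamma}t^{-\nu})$ in $\cB_{\beta_0}$. For the others, let $c_j=\max\{\beta_0-\sigma,\beta_0+\theta-j\gamma\}$. By \eqref{theta}, $c_j\le\beta_1-j\sigma$, $c_j>\beta_0$ for $j<m$, and $c_m\le\beta_0$. By \eqref{Gamma} and \eqref{S2}, the contribution of $Z^{(j)}$ is therefore at most a constant times
\[
h^{-k\gamma}h^{e_j}\big(|Z^{(j)}_s|_{c_j}+|Z^{(j)}_t|_{c_j}\big),\qquad e_j=j\gamma+c_j-\beta_0\ge\theta.
\]
By \eqref{Zj}, this is $O(h^{\theta-k\gamma}t^z)$ with $z=e_j-\theta-(j-1)\eps-(c_j+j\sigma-\alpha)_+$. If the positive part vanishes, then $z\ge-(m-1)\eps\ge\eps-\nu$. Otherwise
\[
z=j(\gamma-\sigma)-(j-1)\eps-(\beta_0+\theta-\alpha)\ge\eps-\nu.
\]
This proves \eqref{newR}.

Every quantity above is linear in those of Lemma \ref{lem:comp}, with coefficients that are entries of $\X$ or $\Gamma$. The same computations therefore bound the differences.
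\end{proof}

The drift $J=\int_0^\cdot N_r(u_r)dr$ is simpler. Let $e=q(\xi-\alpha)$. By (N) and interpolation, $|N_r(u_r)|_0\lesssim_Mr^{-e}$, so $|\delta J|_0\lesssim_M\omega^{1,1-e}$. Under (S), \eqref{S2} also gives $|\delta J|_{1,h}\lesssim_M\omega^{\kappa,\kappa-e}$. Treating differences in the same way, we obtain
\begin{equation}\label{drift}
\|J\|_\circ\lesssim_MT^\eps,\qquad\|J-\bar J\|_\circ\lesssim_MT^\eps\mathsf d,\qquad\text{and under (S)}\quad\|J\|_+\lesssim_MT^\eps.
\end{equation}

\section{Solution of the quasilinear equation}\label{s:solution}
\subsection{The fixed point}
\begin{proposition}\label{prop:local}
Let $(t_*,x_*)\in\R_+\times V$ and $M_0>0$. There are $\rr_1,T_1>0$ such that, whenever
\[
|t_0-t_*|\le\rr_1,\qquad|x-x_*|_\eta\le\rr_1,\qquad|x|_\alpha\le M_0,\qquad\|\X\|\le M_0,
\]
the equation has a solution on $[t_0,t_0+T_1]$ starting from $x$. For fixed $t_0$, it is a Lipschitz function of $(x,\X)$ with values in $C([t_0,t_0+T_1];\cB_\alpha)$. The Lipschitz constant is uniform in $t_0$.
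\end{proposition}
\begin{proof}
Let $A=L_{t_*}(x_*)$ and shift $t_0$ to $0$. Let $\mathbb B$ be the set of paths $Y$ with $u_0=x$ and $\nn Y\le\rr$, where $\rr$ is chosen below. Constants $C$ depend only on the exponents, on $A$ and on the local bounds for $L$. Constants $C'$ may also depend on $F$, $N$, $M_0$ and $\rr$.

For $Y\in\mathbb B$ we have $|\delta u|_\eta\le\rr T^{a_\eta}\omega^{\vartheta,0}$. If $\rr_1$, $T$ and $\rr T^{a_\eta}$ are small, then $u$ stays in a small ball around $x_*$ in $V$, and $\sL_t=L_t(u_t)$ satisfies
\[
\|\sL-A\|_\vartheta\le C(\rr_1^\varrho+T^\varrho+\rr T^{a_\eta})\le\rr_0.
\]
Let $w$ be the solution of $w=x+\int\sL\,dW+I+J$ given by Proposition \ref{prop:linear}, and define
\[
\Phi(Y)=w\one+\pi Z(Y).
\]

\emph{Invariance.} In degrees $k<m$, the remainder of $\Phi(Y)$ is
\[
R^{\Phi(Y)}_{s,t}=-(\delta w-S_h\delta I)\one+\big(Z_s-\Gamma_{s,t}\pi Z_t-S_h\delta I\,\one\big).
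\]
The first term is controlled by $\{w;I\}$, because $\omega^{\beta-\beta_0,\alpha-\beta_0}\le h^\theta t^{-\nu}$. The second is controlled by \eqref{newR}. The bound \eqref{Zj} is better than the one required in $\nn\cdot$ by a factor $t^\eps$. Propositions \ref{prop:linear} and \ref{prop:rough} and \eqref{drift} thus give
\begin{equation}\label{invariance}
\nn{\Phi(Y)}\le C\ee_T(x)+C'T^\eps.
\end{equation}
Also $\nn{S_\cdot x\,\one}\le C\ee_T(x)$. So $\mathbb B$ is non-empty and invariant once the right side of \eqref{invariance} is at most $\rr$.

\emph{Contraction.} Let $\bar Y$ lie in the corresponding set for $(\bar x,\bar\X)$. Then $w-\bar w$ solves the linear equation with operator $\sL$, initial value $x-\bar x$ and forcing
\[
(I-\bar I)+(J-\bar J)+D,\qquad D=\int_0^\cdot(\sL-\bar\sL)\,d\bar W.
\]
We claim that, if $C'T^\eps\le\rr$,
\begin{equation}\label{Dbound}
\|D\|_\circ\le C\rr\big(|x-\bar x|_\eta+T^{a_\eta}[u-\bar u]\big).
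\end{equation}
Under (D), write $\sL_t-\bar\sL_t=\int_0^1DL_t(\bar u_t+\zeta(u_t-\bar u_t))\,d\zeta\,(u_t-\bar u_t)$. The product rule shows that $\|\sL-\bar\sL\|_\vartheta$ is at most $C$ times the bracket in \eqref{Dbound}, and we apply \eqref{young}. Under (S), Proposition \ref{prop:linear} shows that $\bar w$ is continuous in $\cB_1$ for $t>0$, with $|\bar w_t|_1\le C\rr t^{\alpha-1}$. So $D$ is the Bochner integral of $(\sL-\bar\sL)\bar w$, and (L) gives \eqref{Dbound}.

The argument for \eqref{invariance}, applied to differences, now yields
\begin{equation}\label{contraction}
\nn{\Phi(Y);\bar\Phi(\bar Y)}\le(C\rr T^{a_\eta}+C'T^\eps)\nn{Y;\bar Y}+C'\big(|x-\bar x|_\alpha+\rho(\X,\bar\X)\big).
\end{equation}

\emph{Choice of the constants.} We need $\rr T^{a_\eta}$ to be small and $C\ee_T(x)\le\rr/2$. If $\eta<\alpha$, then $a_\eta>0$. We take $\rr$ to be a large multiple of $M_0$, and then $\rr_1$ and $T$ small. If $\eta=\alpha$, then $a_\eta=0$ and $x_*\in\cB_\alpha$. We first take $\rr$ small. Since $\ee_T(x)\le\ee_T(x_*)+C\rr_1$ and $\ee_T(x_*)\to0$, we can then take $\rr_1$ and $T$ small enough.

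In both cases $\Phi$ is a contraction of $\mathbb B$ for all $T\le T_1$. Its fixed point satisfies $Y=Y^u$ and conditions (i)--(iii) of Definition \ref{def:sol}; the bounds in $\cB_b$, $b<\beta$, come from Lemma \ref{lem:auto}. Applying \eqref{invariance} on $[0,t]$ gives $|u_t-x|_\alpha\le C\ee_t(x)+C't^\eps\to0$, so $u$ is continuous at $0$. Lipschitz dependence follows from \eqref{contraction}.
\end{proof}

\subsection{Uniqueness and the maximal solution}
\begin{proof}[Proof of Theorem \ref{thm:main}]
A solution for an admissible $\beta$ is also one for every smaller admissible $\beta$. To prove uniqueness we may therefore fix $\beta$.

Let $u$ be a solution and $t_0>0$. The bounds in Definition \ref{def:sol} hold without weights near $t_0$. Hence $\nn{Y^u}$, computed on $[t_0,t_0+T]$ with origin at $t_0$, tends to $0$ as $T\to0$. For small $T$, the path $Y^u$ thus lies in $\mathbb B$. By the uniqueness in Proposition \ref{prop:linear}, it is the fixed point of $\Phi$. It follows that two solutions which agree at a time later than both of their starting times agree from then on. It follows in turn that $u$ agrees with the solution of Proposition \ref{prop:local} started at $(t_0,u_{t_0})$ as long as both exist.

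Now let $u,\bar u$ be two solutions starting from $x$, and apply Proposition \ref{prop:local} at $(0,x)$. For small $t_0>0$ it gives
\[
|u_t-\bar u_t|_\alpha\le C|u_{t_0}-\bar u_{t_0}|_\alpha\qquad(t_0\le t\le T_1).
\]
Letting $t_0\to0$ proves uniqueness.

Local solutions can now be glued on overlapping intervals, which gives the maximal solution. If a sequence as in (iii) existed, with limit $x_*$, then Proposition \ref{prop:local} at $(\tau,x_*)$ would extend $u$ beyond $\tau$. So (iii) holds. In particular $\tau$ does not depend on $\beta$. Letting $\beta\uparrow\beta_*$ and interpolating gives the first part of (i), and the second part is contained in Proposition \ref{prop:linear}. For (ii), cover the compact set $\{(t,u_t):t\le T\}$ by finitely many of the neighbourhoods in Proposition \ref{prop:local}, and iterate the Lipschitz estimate finitely many times.
\end{proof}

\begin{remark}
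Under (S), $u$ is also a mild solution. On a compact subinterval of $(0,\tau)$, let $S^u$ be the evolution family generated by $L_r(u_r)$. Since $u$ is continuous in $\cB_1$, we have $u_t-S^u_{t,s}u_s=\delta(I+J)_{s,t}+o(h)$ in $\cB_0$, uniformly. The bound on $\|I+J\|_+$ shows that the right side equals $S^u_{t,s}(\Xi_{s,t}+\delta J_{s,t})+o(h)$. Summing over partitions gives the variation of constants formula between any two positive times. For $m=2$,
\[
\Xi_{s,t}=F(u_t)\cdot\delta X_{s,t}+(DF\,F)(u_t):(\mathbb X_{s,t}-\delta X_{s,t}^{\otimes2}),
\]
so the rough convolution is the one of \cite{HN}.
\end{remark}

\subsection{Initial data in the domain of the generator}
\begin{proof}[Proof of Corollary \ref{cor:one}]
For $\alpha\ge\max\{\xi,\beta_1,\eta\}$, condition (F2) is void, and (N) and (S) hold with $\xi=\alpha$. It suffices to work on the interval of Proposition \ref{prop:local} and to iterate. As $\alpha\uparrow1$, the numbers
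\[
\kappa,\quad\vartheta,\quad\alpha-\eta,\quad\theta+\gamma-1,\quad\beta_1-\sigma+\gamma-1
\]
stay above some $\chi>0$. Take $1-\alpha\le\chi/4$. In Step 2 of Proposition \ref{prop:rough} we then have $p\ge\chi$ and $w\le1-\alpha$ for $c\in\{\eta,1\}$. Hence $|\delta(I+J)|_{c,h}\lesssim h^{\chi/2}$ for these $c$. Together with the bound on $\{u;I+J\}$, this shows that $u$ is $\chi/2$-H\"older in $\cB_\eta$ up to $t=0$. So $\sL$ is $\chi/2$-H\"older too.

Since $U$ is $\alpha$-H\"older in $\cB_1$, the Young remainder is $O(h^{1+\chi/4})$. Therefore $|\delta G^t_{s,t}|_{1,h}\lesssim h^{\chi/4}$ in \eqref{frozen}, locally uniformly in the data. For fixed $\lambda>0$, the operator $B=\sL_t$ and the vector $\delta G^t_{t-\lambda,t}=\delta u_{t-\lambda,t}-B\,\delta U_{t-\lambda,t}\in\cB_0$ are jointly continuous in $(t,x,\X)$, by \eqref{contraction}. By dominated convergence, $u_t-e^{tB}x$ is jointly continuous with values in $\cB_1$, and it is $O(t^{\chi/4})$. The remaining term $e^{tB}x$ is jointly continuous in $\cB_1$ for $x\in\cB_1$.
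\end{proof}

\section{Necessity of the conditions}\label{s:sharp}
\subsection{A scale and a family of signals}
Let $e_k(\varphi)=e^{ik\varphi}$, and let $H_p$ be the closure in $L^p(\T)$ of the real span of $(e_k)_{k\ge1}$. By the theorem of M.~Riesz, $(e_k)$ is a Schauder basis of $H_p$ for $1<p<\infty$, and $\langle g,f\rangle=\sum g_kf_k$ identifies $H_{4/3}$ with the dual of $H_4$. The basis is not unconditional in $H_4$. Indeed, $\sum_{k\le n}e_k$ has norm of order $n^{3/4}$, whereas random signs give order $n^{1/2}$.

Let $\lambda_k=2^k$ and $\Lambda e_k=\lambda_ke_k$. Multipliers of bounded variation are bounded on $H_p$, so $-\Lambda$ generates an analytic semigroup. The imaginary powers of $\Lambda$ are rotations of $\T$, so the domains of the powers $\Lambda^c$ form the complex interpolation scale \cite[Thm.~1.15.3]{Tr}. We take
\[
\cB_c=\R\times D(\Lambda^c|_{H_4})\times D(\Lambda^c|_{H_{4/3}}),\qquad u=(z,y,\tilde y),\qquad Au=(0,-\Lambda y,-\Lambda\tilde y).
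\]
If $\psi$ is a bounded functional on $D(\Lambda|_{H_4})$, then $Au+(\psi(y),0,0)$ is conjugate to $A$ through $z\mapsto z+\psi(\Lambda^{-1}y)$. It is therefore a generator with domain $\cB_1$. All our operators $L_t(u)$ have this form. In all examples, $(y,\tilde y)$ solves a linear equation with H\"older forcing, and $z$ then solves a scalar equation with Lipschitz right side. So classical solutions exist globally and are unique.

Fix $i\ge1$ and $t=2\pi2^{-i}$. For a finite set $K\subset\{i,i+1,\dots\}$, let
\[
X_r=X^K_r=\sum_{j\in K}\lambda_j^{-\gamma}\sin\lambda_jr.
\]
These lacunary sums are bounded in $C^\gamma$, uniformly in $K$. The solution of $\dot v^k=-\lambda_kv^k+\dot X$, $v^k_0=0$, is
\[
v^k_r=P^k_r-P^k_0e^{-\lambda_kr},\qquad P^k_r=\sum_{j\in K}\lambda_j^{1-\gamma}\,\frac{\lambda_k\cos\lambda_jr+\lambda_j\sin\lambda_jr}{\lambda_j^2+\lambda_k^2},
\]
and $|P^k_r|\lesssim\lambda_k^{-\gamma}$. Orthogonality on $[0,t]$ gives, uniformly in $K$ and $k$,
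\begin{align}
\lambda_k^{2\gamma}\int_0^t(v^k_r)^2dr&=\frac t2\sum_{j\in K}\frac{\lambda_j^{2-2\gamma}\lambda_k^{2\gamma}}{\lambda_j^2+\lambda_k^2}+O(\lambda_k^{-1}),\label{quad}\\
\lambda_k^\gamma\int_0^tv^k_r\cos(\lambda_kr)\,dr&=\frac t4\,1_K(k)+O(\lambda_k^{-1}).\label{lin}
\end{align}
Since $\int_0^tv^kdX=\frac12(v_t^k)^2+\lambda_k\int_0^t(v^k)^2dr$, the expansion \eqref{quad} also holds for $\lambda_k^{2\gamma-1}\int_0^tv^kdX$.

\begin{lemma}\label{lem:BS}
Let $\mu_k^K$ denote either of the two quantities with the expansion \eqref{quad}. There are $f\in H_4$ and $g\in H_{4/3}$ such that $\sup_K|\sum_k\mu^K_kf_kg_k|=\infty$ for every $i$.
\end{lemma}
\begin{proof}
For fixed $K$ we have $|v^k|\lesssim\lambda_k^{-1}$, so $(\mu_k^K)_k$ is summable and defines a bounded multiplier on $H_4$. Let $K_0\subset\{1,\dots,n\}$ and $K=\ell K_0$ with $\ell\in\mathbf N$. By \eqref{quad}, $\mu^K_{\ell k}\to\frac t41_{K_0}(k)$ as $\ell\to\infty$. The substitution $e_k\mapsto e_{\ell k}$ is an isometry of $H_4$ onto a subspace, and the basis is not unconditional. Hence these multipliers are not bounded uniformly in $K$. The Banach--Steinhaus theorem gives, for each $i$, a residual set of $f$ on which they are unbounded. Choose $f$ in all of these sets, and then choose $g$ in the same way.
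\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
Put $b=\beta_1-\sigma$ and $f^0=\sum_ke_k/k$. By the Hausdorff--Young inequality, $f^0\in H_4$. Unless stated otherwise, $L=A$, $N=0$ and $x=0$.

\emph{Part (i).} In each case we show that $\sup_K|z_t|=\infty$ for every $i$. This suffices, because $z_t$ is homogeneous of degree $1$ or $2$ in $X$. In the first three cases $\beta_*=b+\gamma<1$.

\emph{Case 1: $1-\beta_*\ge\gamma-\beta_0$.} Then $b+2\gamma-1\le\beta_0$, so
\[
F(u)=\big(\langle g,\Lambda^{b+2\gamma-1}y\rangle,\ \Lambda^{-b}f,\ 0\big)
\]
is a continuous affine map from $\cB_{\beta_0}$ to $\cB_b$. We have $y_k=\lambda_k^{-b}f_kv^k$ and $z_t=\sum_kf_kg_k\lambda_k^{2\gamma-1}\int_0^tv^kdX$. Lemma \ref{lem:BS} applies.

\emph{Case 2: $1-\beta_*\ge\beta_*-\eta$.} Take $F=(0,\Lambda^{-b}f,\Lambda^{-b}g)$ and
\[
L(u)u'=Au'+\big(\langle\Lambda^{2\beta_*-1}\tilde y,\Lambda y'\rangle,\ 0,\ 0\big).
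\]
This is continuous and affine in $u\in\cB_\eta$, since $2\beta_*-1\le\eta$. We have $z_t=\sum_kf_kg_k\lambda_k^{2\gamma}\int_0^t(v^k)^2dr$, and Lemma \ref{lem:BS} applies again.

\emph{Case 3: $1-\beta_*\ge\varrho$.} Take $F=(0,\Lambda^{-b}f^0,0)$ and
\[
L_ru=Au+\Big(\sum_k\lambda_k^{\beta_*}\cos(\lambda_kr)\,y_k,\ 0,\ 0\Big).
\]
Since $|y_k|\lesssim\lambda_k^{-1}|u|_1$ and $\sum_k\lambda_k^{\beta_*-1}\min\{1,\lambda_kh\}\lesssim h^{1-\beta_*}$, this family is $\varrho$-H\"older. By \eqref{lin}, $z_t=\frac t4\sum_{k\in K}k^{-1}+O(1)$, which is unbounded.

\emph{Case 4: $\beta_*=1$.} Here the failure of \eqref{C} means that $\beta_0\ge\gamma$. Replace the single space $\cB_\gamma$ by $(\cB_0,\cB_1)_{\gamma,1}$. Since $\lambda_k|y_k|\lesssim|u|_{1,1/\lambda_k}$, the functional $\sum_k\lambda_k^\gamma y_k$ is bounded on this space. Take
\[
F(u)=\Big(\sum_k\lambda_k^\gamma y_k,\ 0,\ 0\Big),\qquad N_r=\Big(0,\ \sum_kk^{-1}\cos(\lambda_kr)\,e_k,\ 0\Big).
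\]
Then
\[
y_k(r)=(2k\lambda_k)^{-1}\big(\cos\lambda_kr+\sin\lambda_kr-e^{-\lambda_kr}\big).
\]
By the Hausdorff--Young inequality, $N$ is continuous in $\cB_0$, and $y$ is continuous in $D(\Lambda)$. So the solution is classical, although $N$ is not H\"older. We use orthogonality for the trigonometric terms with $k\ge i$, and integrate the other terms by parts. This gives $z_t=\frac t4\sum_{k\in K}k^{-1}+O(1)$ once more.

\emph{Part (ii).} Let $\phi(z,a)=\max\{-|z|,\min\{a,|z|\}\}$. Take $F=(0,\Lambda^{-b}f^0,0)$ and
\[
L(u)u'=Au'+\Big(\sum_k\lambda_k^{\beta_*}\phi(z,y_k)\,y'_k,\ 0,\ 0\Big).
\]
As $\beta_*<1$ and $\phi$ is Lipschitz, (L) holds. Let the signal be $\eps'X^K$, with $\eps'$ a small multiple of $\eps$, and start from $(\zeta,0,0)$ with $\zeta\ge0$. Then
\[
\dot z=\sum_k\lambda_k^{\beta_*}|y_k|\min\{|z|,|y_k|\}.
\]
For $\zeta=0$ we get $z\equiv0$. For fixed $K$, the series $\sum_k\lambda_k^{\beta_*}|y_k|$ converges uniformly, so $z\lesssim\zeta$ on $[0,t]$. Dominated convergence and \eqref{lin} give
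\[
\lim_{\zeta\downarrow0}\log\frac{z_t}\zeta=\sum_k\lambda_k^{\beta_*}\int_0^t|y_k|\,dr\ge\eps'\Big(\frac t4\sum_{k\in K}\frac1k-O(1)\Big).
\]
The right side is unbounded in $K$.\qed

\section{Quasilinear parabolic systems and stochastic examples}\label{s:examples}
On the torus $\T^n$, consider the system
\begin{equation}\label{system}
du=\Big(\sum_{i,j}a_{ij}(u)\partial_i\partial_ju+g(u,\nabla u)\Big)dt+\sum_{i=1}^df^i(\cdot,u)\,d\X^i.
\end{equation}
We assume that the coefficients are smooth, that $g$ is a polynomial of degree at most two in $\nabla u$, and that the symmetric part of $\sum a_{ij}(u)\zeta_i\zeta_j$ is positive definite for $\zeta\ne0$.

\begin{theorem}\label{thm:system}
Let $\gamma\in(0,1)$, $\max\{1,\frac n{2\gamma}\}<p<\infty$ and $\frac np<s<2$. Then \eqref{system} is locally well-posed in $H^{s,p}(\T^n)$, in the sense of Theorem \ref{thm:main}, for every $\gamma$-H\"older branched rough path.
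\end{theorem}
\begin{proof}
Take $\cB_b=H^{2b,p}$, $\alpha=s/2$, $\sigma=0$, $\beta_1=1$ and $\eta=\beta_0\in(\frac n{2p},\min\{\gamma,\alpha\})$. Then $\beta_*=1$ and \eqref{C} holds. Strongly parabolic systems with continuous coefficients generate analytic semigroups on $L^p$ with domain $W^{2,p}$ \cite{Am93}. Since $\cB_\eta\hookrightarrow C(\T^n)$, conditions (L) and (D) follow. Conditions (F1) and (F2) follow from Moser's product and composition estimates in $H^{2b,p}\cap L^\infty$ \cite[Ch.~2]{Ta}. Finally, let $\xi=\max\{\alpha,\frac12+\frac n{4p}\}<1$ and $q=2$. The embedding $\cB_\xi\hookrightarrow W^{1,2p}$ gives the bounds in (N), and $2(\xi-\alpha)<1-\alpha$ because $\alpha>\frac n{2p}$.
\end{proof}

The Landau--Lifshitz--Gilbert equation
\[
du=(\Delta u+u\times\Delta u+u|\nabla u|^2)\,dt+u\times d\X-\epsilon\,u\times(u\times d\X),\qquad\epsilon\in\{0,1\},
\]
has the form \eqref{system}. For Brownian noise we obtain pathwise local well-posedness for $p>n$ and $s>n/p$, whereas \cite{HN} requires $s>1+n/p$. The theorem also covers fractional Brownian motion with Hurst index $H>\frac14$, through the lift of \cite{CQ}, and every $H\in(0,1)$ when the noise is scalar.

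\begin{remark}
The regime $\beta_*<1$ arises in boundary value problems. Consider a scalar equation \eqref{system} on a smooth bounded domain with the Neumann condition $\partial_{\mathbf n}u=0$, where the $f^i$ need not respect the boundary condition. The scale agrees with $H^{2b,p}$ for $2b<1+\frac1p$ \cite{Am93}, so we take $\beta_1$ just below $\frac12+\frac1{2p}$. With $\eta=\beta_0$ just above $\frac n{2p}$, condition \eqref{C} holds when
\[
\gamma>\max\Big\{\frac n{2p},\ \frac14+\frac{n-1}{4p}\Big\}.
\]
In this range the proof above gives local well-posedness in $H^{s,p}$ for $\frac np<s<1+\frac1p$.
\end{remark}

\begin{thebibliography}{BCLL26}\small
\bibitem[ALT22]{ALT1} D.~Addona, L.~Lorenzi, G.~Tessitore. Young equations with singularities. arXiv:2212.14346.
\bibitem[ALT24]{ALT2} D.~Addona, L.~Lorenzi, G.~Tessitore. Space regularity of evolution equations driven by rough paths. arXiv:2404.10650.
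\bibitem[Ama93]{Am93} H.~Amann. Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems. In \emph{Function Spaces, Differential Operators and Nonlinear Analysis}. Teubner, 1993.
\bibitem[Ama95]{Am} H.~Amann. \emph{Linear and Quasilinear Parabolic Problems, Vol.~I}. Birkh\"auser, 1995.
\bibitem[BC91]{BC} J.-B.~Baillon, Ph.~Cl\'ement. Examples of unbounded imaginary powers of operators. \emph{J. Funct. Anal.} 100, 1991.
\bibitem[BCLL26]{BCLL} F.~Bugini, M.~Coghi, K.~L\^e, C.~Ling. Young parabolic PDEs and the martingale problem for Young SDEs. arXiv:2610.26291.
\bibitem[BG25]{BG} A.~Blessing, M.~Ghani Varzaneh. An integrable bound for semilinear rough partial differential equations with unbounded diffusion coefficients. arXiv:2503.04415.
\bibitem[BGL26]{BGL} A.~Blessing Neam\c tu, H.~Gao, H.~Li. A semigroup approach for rough partial differential equations with jumps. arXiv:2610.37401.
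\bibitem[CDMY96]{CDMY} M.~Cowling, I.~Doust, A.~McIntosh, A.~Yagi. Banach space operators with a bounded $H^\infty$ functional calculus. \emph{J. Austral. Math. Soc. Ser. A} 60, 1996.
\bibitem[CQ02]{CQ} L.~Coutin, Z.~Qian. Stochastic analysis, rough path analysis and fractional Brownian motions. \emph{Probab. Theory Related Fields} 122, 2002.
\bibitem[DGT12]{DGT} A.~Deya, M.~Gubinelli, S.~Tindel. Non-linear rough heat equations. \emph{Probab. Theory Related Fields} 153, 2012.
\bibitem[FH14]{FH} P.~Friz, M.~Hairer. \emph{A Course on Rough Paths}. Springer, 2014.
\bibitem[GH19a]{GH} A.~Gerasimovi\v cs, M.~Hairer. H\"ormander's theorem for semilinear SPDEs. \emph{Electron. J. Probab.} 24, 2019.
\bibitem[GH19b]{GeHa} M.~Gerencs\'er, M.~Hairer. A solution theory for quasilinear singular SPDEs. \emph{Comm. Pure Appl. Math.} 72, 2019.
\bibitem[GHN21]{GHN} A.~Gerasimovi\v cs, A.~Hocquet, T.~Nilssen. Non-autonomous rough semilinear PDEs and the multiplicative sewing lemma. \emph{J. Funct. Anal.} 281, 2021.
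\bibitem[GT10]{GT} M.~Gubinelli, S.~Tindel. Rough evolution equations. \emph{Ann. Probab.} 38, 2010.
\bibitem[Gub10]{Gu} M.~Gubinelli. Ramification of rough paths. \emph{J. Differential Equations} 248, 2010.
\bibitem[Hai14]{Ha} M.~Hairer. A theory of regularity structures. \emph{Invent. Math.} 198, 2014.
\bibitem[HK15]{HK} M.~Hairer, D.~Kelly. Geometric versus non-geometric rough paths. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 51, 2015.
\bibitem[HN24]{HN} A.~Hocquet, A.~Neam\c tu. Quasilinear rough evolution equations. \emph{Ann. Appl. Probab.} 34:4268--4309, 2024. arXiv:2207.04787.
\bibitem[Lun95]{Lu} A.~Lunardi. \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}. Birkh\"auser, 1995.
\bibitem[OW19]{OW} F.~Otto, H.~Weber. Quasilinear SPDEs via rough paths. \emph{Arch. Ration. Mech. Anal.} 232, 2019.
\bibitem[PV14]{PV} M.~Pronk, M.~Veraar. A new approach to stochastic evolution equations with adapted drift. \emph{J. Differential Equations} 256, 2014.
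\bibitem[Sin85]{Si} E.~Sinestrari. On the abstract Cauchy problem of parabolic type in spaces of continuous functions. \emph{J. Math. Anal. Appl.} 107, 1985.
\bibitem[Tay00]{Ta} M.~Taylor. \emph{Tools for PDE}. American Mathematical Society, 2000.
\bibitem[Tri78]{Tr} H.~Triebel. \emph{Interpolation Theory, Function Spaces, Differential Operators}. North-Holland, 1978.
\bibitem[VF26]{VF} M.~Vaskouski, M.~Firsau. Existence and uniqueness of mild solutions to rough stochastic partial differential equations driven by fractional Brownian motion with Hurst index $H>1/4$. arXiv:2611.26580.
\end{thebibliography}
\end{document}
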